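\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\PM}{\mathbf{PM}}
\newcommand{\UM}{\mathbf{UM}}
\newcommand{\UN}{\mathbf{UN}}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fc}{\mathfrak c}
\newcommand{\non}{\operatorname{non}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rest}{{\restriction}}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}[section]

\begin{document}
\title[Perfectly meager and universally null sets]
{Perfectly meager and universally null sets:
inclusion with large continuum, but never equality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bartoszy\'nski and Shelah built a model with $\fc=\aleph_2$ in which
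$\PM\subseteq[\R]^{\le\aleph_1}\subseteq\UN$. We obtain
$\PM\subseteq[\R]^{\le\aleph_1}\subseteq[\R]^{<\fc}\subseteq\UN$ with
$\fc$ arbitrarily large. In our model every set with the restricted
Baire property is a union of at most $\aleph_1$ compact sets.
We also solve the problem left open in their paper: ZFC proves
$\UN\ne\UM$ and $\UN\ne\PM$. The reason is that
$\non(\M)\le\non(\N)$ already gives a nonmeager universally null set.
\end{abstract}
\maketitle

\section{Introduction}

A set $X\subseteq\R$ is \emph{perfectly meager} ($X\in\PM$) if $X\cap P$
is meager in $P$ for every perfect set $P$. It has the \emph{restricted
Baire property} if $X\cap P$ has the Baire property in $P$ for every
perfect $P$. It is \emph{universally meager} ($X\in\UM$) if all its
Borel isomorphic images in $\R$ are meager. It is \emph{universally
null} ($X\in\UN$) if it is null for every finite Borel measure vanishing
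on points. One has $\UM\subseteq\PM$. As usual, $\non(\M)$ and
$\non(\N)$ are the least sizes of a nonmeager and of a nonnull set,
$\fb$ and $\fd$ are the bounding and dominating numbers, and
$\fc=2^{\aleph_0}$.

\subsection*{Previous results}
Bartoszy\'nski and Shelah \cite{BS} proved the consistency of
\begin{equation}\label{eq:BS}
\PM\subseteq[\R]^{\le\aleph_1}\subseteq\UN .
\end{equation}
The first inclusion also holds in the Sacks model (Miller \cite{Mi83})
and in the Miller model (Haberl, Szewczak and Zdomskyy \cite{HSZ},
together with Bartoszy\'nski \cite{Ba}). All these models come from
countable support iterations and satisfy $\fc=\aleph_2$.

In the random model $\UN\subseteq\UM\subseteq\PM$ (see \cite{BS,Mi83}).
So each of the inclusions between $\UN$ and $\PM$, or between $\UN$ and
$\UM$, is consistent. Whether $\UN=\UM$ is consistent is stated as an
open problem in \cite{BS}, and again by Larson and Shelah
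\cite[Remark 5.6]{LS}. The best general result in this direction known
to me is due to Brendle and Larson \cite{BL} (quoted here from
\cite{Go}): if $\min\{\fd,\non(\N)\}=\cof(\M)$, then there is a
nonmeager universally null set of size $\cof(\M)$. Goto \cite{Go}
recently found a nonmeager universally null set, of size $\fc$, in the
Miller model, where that hypothesis fails.

\subsection*{New results}
The first theorem strengthens \eqref{eq:BS} and removes the restriction
on the continuum.

\begin{main}\label{A}
Assume CH and let $\lambda=\lambda^{\aleph_0}\ge\aleph_2$. There is a
cardinal-preserving forcing extension in which $\fc=\lambda$ and:
\begin{enumerate}
\item every set of reals with the restricted Baire property is a union
of at most $\aleph_1$ compact sets;
\item every set of reals of size $<\fc$ has strong measure zero.
\end{enumerate}
In particular, this extension satisfies
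$\PM\subseteq[\R]^{\le\aleph_1}\subseteq[\R]^{<\fc}\subseteq\UN$.
\end{main}

The bounds $\le\aleph_1$ and $<\fc$ are optimal, since ZFC provides
uncountable perfectly meager sets and $\R\notin\UN$. The forcing is a
countable support product of Miller's infinitely equal forcings
\cite{Mi81}. Such a product was used to obtain (2) in
\cite[Theorem 3.3]{BS2}. What is new is (1) and its consequence for $\PM$.

The second theorem shows that the inclusions can never be improved to an
equality.

\begin{main}[ZFC]\label{B}
If $\non(\M)\le\non(\N)$, then there is a nonmeager universally null set
of reals of size $\non(\M)$. Consequently, there is always either a
nonmeager universally null set or a nonnull universally meager set.
In particular,
\[ \UN\ne\UM\qquad\text{and}\qquad\UN\ne\PM . \]
\end{main}

Grzegorek \cite{Gr} constructed a universally null set of size
$\non(\N)$. Adjoining subsets of it gives nonmeager universally null
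sets of every size $\kappa$ with $\non(\M)\le\kappa\le\non(\N)$. This
contains the Brendle--Larson theorem, whose hypothesis implies
$\non(\M)\le\cof(\M)\le\non(\N)$.

Mauldin and Grzegorek asked whether it is consistent that every
universally measurable set has the Baire property
\cite[Problem 11.1]{MiP}. We do not settle this, but we rule out all
models with $\fc\le\aleph_2$.

\begin{main}[ZFC]\label{C}
If every universally measurable set of reals has the Baire property,
then $\aleph_1<\non(\N)<\non(\M)$. In particular $\fc\ge\aleph_3$.
\end{main}

Section~\ref{sec:zfc} proves Theorems \ref{B} and \ref{C}, and
Section~\ref{sec:forcing} proves Theorem~\ref{A}. The two sections are
independent. We use the following standard facts. First,
$\fb\le\non(\M)$. Second, sets of reals of size $<\non(\M)$ are
universally meager. Third, by the isomorphism theorem for measures,
subsets of Polish spaces of size $<\non(\N)$ are universally null.

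\section{The classes never coincide}\label{sec:zfc}

We start with a nonmeager set and overwrite parts of its points with
codes for longer and longer initial segments of a nonnull set. A Fubini
argument, in the tradition of Grzegorek and Rec\l aw, shows that the
resulting set is universally null. The main work is to choose the
overwritten coordinates so that the set stays nonmeager.

We work in the Cantor space
\[ K=\prod_{k\in\omega}\{*,0,1,\dots,k\}. \]
After a countable dense set is removed, $K$ is homeomorphic to
$\R\setminus\mathbb Q$. So it suffices to construct our examples in $K$.

An \emph{interval} is a nonempty finite interval of $\omega$. A
\emph{block sequence} is a sequence of intervals $(J_i)_{i\in\omega}$
with $\max J_i<\min J_{i+1}$. For infinite $S\subseteq\omega$, let
$S^+(k)$ be the least element of $S$ that is $\ge k$.

The first lemma is a form of the standard description of meager sets
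(cf.\ \cite[Theorem 2.2.4]{BJ}).

\begin{lemma}\label{meager}
Let $X\subseteq K$ be nonmeager and $H\subseteq K$ meager. There are
$x\in X$ and a block sequence $(J_i)$ such that no point of $H$ agrees
with $x$ on infinitely many $J_i$.
\end{lemma}

\begin{proof}
Cover $H$ by an increasing sequence of closed nowhere dense sets $F_j$.
Points of $K$ have only finitely many initial segments of each length.
Treating these one at a time, we can recursively choose consecutive
intervals $I_j$ and a point $a\in K$ such that no point agreeing with
$a$ on $I_j$ lies in $F_j$. The points agreeing with $a$ on infinitely
many $I_j$ form a dense $G_\delta$ set, which contains some $x\in X$.
Let $(J_i)$ list those $I_j$ on which $x$ agrees with $a$.
\end{proof}

\subsection{Coding null sets}
Let $m$ be the usual measure on $2^\omega$. For each $n$, let
$(C_{n,k})_{k\ge n}$ list the clopen subsets of $2^\omega$ of measure at
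most $2^{-n}$, each infinitely often. For $z\in K$ put
$C_n(z)=C_{n,k}$, where $k$ is least with $z(k)=n$. Such a $k$ is
necessarily $\ge n$. If there is no such $k$, put $C_n(z)=\emptyset$.
Define
\[
N(z)=\{y\in2^\omega:\exists^\infty n\ \ y\in C_n(z)\},\qquad
O_y=\{z\in K:y\in N(z)\}.
\]
Each $N(z)$ is null by the Borel--Cantelli lemma. The relation
$y\in C_n(z)$ is open, so the relation $y\in N(z)$ is $G_\delta$.

\begin{lemma}\label{fubini}
If $Y\subseteq2^\omega$ is nonnull and $\mu$ is a finite Borel measure
on $K$, then $\mu(O_y)=0$ for some $y\in Y$.
\end{lemma}

\begin{proof}
By Fubini's theorem, $\int\mu(O_y)\,dm(y)=\int m(N(z))\,d\mu(z)=0$.
Hence $\mu(O_y)=0$ for almost all $y$.
\end{proof}

Let $W\subseteq2^\omega$ be null. Choose clopen sets $B_j$ with
$\sum_jm(B_j)\le1$ such that every $w\in W$ lies in infinitely many of
them. Choose $0=j_0<j_1<\cdots$ with $\sum_{j\ge j_n}m(B_j)\le2^{-n}$.
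There is a strictly increasing $h\in\omega^\omega$ with
\[ C_{n,h(n)}=\bigcup_{j_n\le j<j_{n+1}}B_j\qquad(n\in\omega). \]
Fix one such $h$ for each $W$. For $w\in W$ the set
\[ S_w=\{n:w\in C_{n,h(n)}\} \]
is infinite. Define $c_W\in K$ by $c_W(h(n))=n$, and $c_W(k)=*$ for $k$
outside the range of $h$.

Call $D\subseteq\omega$ \emph{$W$-sufficient} if for every $w\in W$
there are infinitely many $n\in S_w$ with $[n,h(n)]\subseteq D$. Put
$f_w(k)=h(S_w^+(k))$. Then $D$ is $W$-sufficient provided that
\begin{equation}\label{eq:thick}
\forall w\in W\ \ \exists^\infty k\quad [k,f_w(k)]\subseteq D.
\end{equation}

\begin{lemma}\label{code}
If $z\in K$ agrees with $c_W$ on a $W$-sufficient set, then
$W\subseteq N(z)$.
\end{lemma}

\begin{proof}
The letter $n$ cannot occur before position $n$. So if $z$ agrees with
$c_W$ on $[n,h(n)]$, then $n$ first occurs in $z$ at position $h(n)$,
and $C_n(z)=C_{n,h(n)}$. For each $w\in W$ this happens for infinitely
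many $n\in S_w$.
\end{proof}

\subsection{Where to write the code}
Call a family $\mathcal D$ of subsets of $\omega$ \emph{evasive} if for
every block sequence $(J_i)$ some $D\in\mathcal D$ is disjoint from
infinitely many $J_i$.

\begin{lemma}\label{R}
There is an evasive family $\mathcal R$ of infinite sets with
$|\mathcal R|=\fb$.
\end{lemma}

\begin{proof}
Take the ranges of the members of an unbounded family of $\fb$ strictly
increasing functions. Let $(J_i)$ be a block sequence. If the range of
such a function $e$ meets $J_i$ for all $i\ge i_0$, then
$e(k)\le\max J_{i_0+k}\le\max J_{2k}$ for all $k\ge i_0$. By
unboundedness, this cannot happen for every $e$ in the family.
\end{proof}

Fix such an $\mathcal R$.

\begin{lemma}\label{evasive}
Let $W\subseteq 2^\omega$ be null with $|W|<\fc$. There is an evasive
family of $W$-sufficient sets of size at most
$\theta=\max\{|W|,\fb\}$.
\end{lemma}

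\begin{proof}
For a strictly increasing $e\in\omega^\omega$ and an interval $J$, let
\[ J^e=\{n:[n,e(n)]\cap J\ne\emptyset\}
      =\{n\le\max J:e(n)\ge\min J\}. \]
This is an interval, and $\min J^e\to\infty$ as $\min J\to\infty$. So
every block sequence has a subsequence $(J_i)$ for which $(J_i^e)$ is a
block sequence.

\smallskip
\emph{Case 1: $\theta<\fd$.}
The functions $k\mapsto f_w(R^+(k))$, for $w\in W$ and
$R\in\mathcal R$, do not form a dominating family. Choose a strictly
increasing $e$ that exceeds each of them infinitely often. Put
\[ D_R=\bigcup_{n\in R}[n,e(n)]\qquad(R\in\mathcal R). \]
If $f_w(R^+(k))<e(k)$ and $n=R^+(k)$, then $n\ge k$ and $f_w(n)<e(n)$,
so $[n,f_w(n)]\subseteq D_R$. By \eqref{eq:thick}, each $D_R$ is
$W$-sufficient.

Given a block sequence $(J_i)$, thin it out so that $(J_i^e)$ is a block
sequence. Some $R\in\mathcal R$ is disjoint from infinitely many
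$J_i^e$, and then $D_R$ is disjoint from the corresponding $J_i$. So
$\{D_R:R\in\mathcal R\}$ is evasive, and it has size at most $\fb$.

\smallskip
\emph{Case 2: $\fd\le\theta$.}
Fix a dominating family $\mathcal E$ of $\fd$ strictly increasing
functions, and an almost disjoint family $\mathcal A$ of $\fc$ infinite
subsets of $\omega$.

Let $e\in\mathcal E$. Choose a block sequence of the form
$I_l=[n_l,e(n_l)]$ such that the sets $I_l^h$ are pairwise disjoint. The
sets $A^*=\bigcup_{l\in A}I_l^h$, for $A\in\mathcal A$, are pairwise
almost disjoint. Thus each $S_w$ is almost contained in at most one of
them. As $|W|<\fc$, there is $A\in\mathcal A$ such that
$S_w\setminus A^*$ is infinite for every $w\in W$. Put
\[ D_e=\omega\setminus\bigcup_{l\in A}I_l. \]
If $n\notin A^*$ then $[n,h(n)]\subseteq D_e$. Hence $D_e$ is
$W$-sufficient.

Given a block sequence $(J_i)$, choose $e\in\mathcal E$ with
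$e(n)\ge\max J_n$ for almost all $n$. Since $\min J_n\ge n$, we have
$J_{n_l}\subseteq I_l$ for almost all $l$. So $D_e$ is disjoint from
infinitely many $J_i$. Thus $\{D_e:e\in\mathcal E\}$ is evasive, and it
has size at most $\fd\le\theta$.
\end{proof}

When $\fb=\non(\N)$, families of size $\fb$ are too large for our
purpose. In that case we use the following lemma instead.

\begin{lemma}\label{two}
Let $W\subseteq 2^\omega$ be null with $|W|<\fb$, and let
$R\subseteq\omega$ be infinite. There are $W$-sufficient sets $D^0,D^1$
such that every interval disjoint from $R$ is disjoint from $D^0$ or
from $D^1$.
\end{lemma}

\begin{proof}
Let $e$ eventually dominate every $f_w$. Choose $n_0<n_1<\cdots$ in $R$
with $e(n_i)<n_{i+1}$. For $j<2$ put
$D^j=\bigcup_i[n_{2i+j},n_{2i+j+1})$. Both sets satisfy
\eqref{eq:thick}. An interval disjoint from $R$ contains no $n_i$, so it
meets at most one of the intervals $[n_i,n_{i+1})$.
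\end{proof}

\subsection{Proof of Theorem \ref{B}}
If $\non(\M)<\non(\N)$, then any nonmeager set of size $\non(\M)$ is
universally null. So assume $\non(\M)=\non(\N)=\kappa$. Then
$\fb\le\kappa\le\fc$.

Fix a nonmeager $X\subseteq K$ of size $\kappa$ and a nonnull
$Y=\{y_\xi:\xi<\kappa\}\subseteq2^\omega$. For $\xi<\kappa$, the set
$W_\xi=\{y_\eta:\eta<\xi\}$ has size $<\kappa$, and so it is null. We
define points $x_\xi\in X$ and families $\mathcal D_\xi$ of
$W_\xi$-sufficient sets as follows.
\begin{itemize}
\item If $\fb<\kappa$, enumerate $X$ as $\{x_\xi:\xi<\kappa\}$. Let
$\mathcal D_\xi$ be given by Lemma~\ref{evasive} for $W_\xi$.
\item If $\fb=\kappa$, enumerate $X\times\mathcal R$ as
$\{(x_\xi,R_\xi):\xi<\kappa\}$. Let $\mathcal D_\xi=\{D^0,D^1\}$ be
given by Lemma~\ref{two} for $W_\xi$ and $R_\xi$.
\end{itemize}
For $D\in\mathcal D_\xi$, let $z_{\xi,D}\in K$ agree with $c_{W_\xi}$ on
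$D$ and with $x_\xi$ off $D$. Put
\[ Z_\xi=\{z_{\xi,D}:D\in\mathcal D_\xi\},\qquad
   Z=\bigcup_{\xi<\kappa}Z_\xi. \]
For $\eta<\kappa$, the set $\bigcup_{\xi\le\eta}Z_\xi$ has size at most
$\max\{|\eta|,\fb\}$ in the first case, and at most
$\max\{|\eta|,\aleph_0\}$ in the second. So in both cases, even for
singular $\kappa$, we have $|Z|\le\kappa$ and
\begin{equation}\label{eq:small}
\Bigl|\bigcup_{\xi\le\eta}Z_\xi\Bigr|<\kappa\qquad(\eta<\kappa).
\end{equation}

\emph{$Z$ is nonmeager.} Let $H$ be meager, and take $x\in X$ and
$(J_i)$ from Lemma~\ref{meager}. We claim that there are $\xi$ with
$x_\xi=x$ and a set $D\in\mathcal D_\xi$ disjoint from infinitely many
$J_i$. If $\fb<\kappa$, this holds because every $\mathcal D_\xi$ is
evasive. If $\fb=\kappa$, choose $R\in\mathcal R$ disjoint from
infinitely many $J_i$, and choose $\xi$ with $(x_\xi,R_\xi)=(x,R)$. One
of the two members of $\mathcal D_\xi$ is then as claimed. Now
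$z_{\xi,D}$ agrees with $x$ on infinitely many $J_i$, so
$z_{\xi,D}\in Z\setminus H$. It also follows that $|Z|=\kappa$.

\emph{$Z$ is universally null.} Let $\mu$ be a finite Borel measure on
$K$ vanishing on points. By Lemma~\ref{fubini}, $\mu(O_{y_\eta})=0$ for
some $\eta<\kappa$. If $\xi>\eta$, then $y_\eta\in W_\xi$, so
$Z_\xi\subseteq O_{y_\eta}$ by Lemma~\ref{code}. By \eqref{eq:small},
$Z\setminus O_{y_\eta}$ has size $<\non(\N)$, so it is $\mu$-null as
well. Hence $Z$ is $\mu$-null.

This proves the first assertion. If instead $\non(\N)<\non(\M)$, then a
nonnull set of size $\non(\N)$ is universally meager. Thus one of
$\UN\setminus\PM$ and $\UM\setminus\UN$ is always nonempty. Since
$\UM\subseteq\PM$, the class $\UN$ differs from both $\UM$ and $\PM$.
\qed

\subsection{Proof of Theorem \ref{C}}
A universally null set is universally measurable and contains no perfect
set. If it is nonmeager, it therefore lacks the Baire property. By
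Theorem~\ref{B}, it remains to find a universally measurable set without
the Baire property when $\non(\N)=\aleph_1$.

First, each $O_y$ is comeager. Indeed, given an initial segment of
length $\ell$ and any $n\ge\ell$, choose $k\ge n$ with $y\in C_{n,k}$.
Extend the segment by $*$'s and put $n$ at position $k$. Every $z$
extending the result has $y\in C_n(z)$. So for every $n_0$ the open set
$\{z:\exists n\ge n_0\ \ y\in C_n(z)\}$ is dense.

Let $\{y_\xi:\xi<\omega_1\}$ be nonnull, and put
$E_\xi=\bigl(\bigcap_{\eta<\xi}O_{y_\eta}\bigr)\setminus O_{y_\xi}$,
where the empty intersection is $K$. These sets are Borel, meager and
pairwise disjoint. They cover $K$, since each $N(z)$ is null. For
$I\subseteq\omega_1$ let $E_I=\bigcup_{\xi\in I}E_\xi$.

Given a finite Borel measure $\mu$, take $\eta$ with
$\mu(O_{y_\eta})=0$. All $E_\xi$ with $\xi>\eta$ lie in $O_{y_\eta}$, so
$E_I$ is the union of a Borel set and a $\mu$-null set. Thus every $E_I$
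is universally measurable.

The family $\{I:E_I\text{ is meager}\}$ is a proper $\sigma$-ideal on
$\omega_1$ containing the singletons. By Ulam's theorem there are
$\aleph_1$ pairwise disjoint sets outside it. The corresponding sets
$E_I$ are pairwise disjoint and nonmeager, so only countably many of
them can have the Baire property.
\qed

\section{The inclusion with large continuum}\label{sec:forcing}

The proof of \eqref{eq:BS} in \cite{BS} reads new reals from generic
ones by homeomorphisms, and this rests on minimality of the generic
real. Our generic reals are not minimal. We use open maps instead
(Lemma~\ref{open}), which is enough to transfer Baire category. The
final reflection step follows the pattern of the analysis of universally
measurable sets in random extensions by Larson, Neeman and Shelah
\cite{LNS}.

\subsection{The forcing}
Assume CH in the ground model $V$, and let
$\lambda=\lambda^{\aleph_0}\ge\aleph_2$. Let
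$(b_\alpha)_{\alpha<\lambda}$ list all functions
$\omega\to\omega\setminus\{0\}$, each $\lambda$ times. Let
$T_{(\alpha,n)}$ be the set of binary strings of length $b_\alpha(n)$.
For $u\subseteq\lambda\times\omega$ let $T_u=\prod_{i\in u}T_i$.

A condition in $\PP$ is a function $p\in T_u$, where
$u\subseteq\lambda\times\omega$ is countable and omits infinitely many
points of every column $\{\alpha\}\times\omega$. Points outside $\dom p$
are \emph{free} for $p$. We write $q\le p$ ($q$ is stronger) if
$q\supseteq p$. The support $\supp p$ is the projection of $\dom p$ to
$\lambda$.

For $S\subseteq\lambda$ let $\PP_S=\{p:\supp p\subseteq S\}$, and write
$p|S$ for $p\rest(S\times\omega)$. Then
$\PP\cong\PP_S\times\PP_{\lambda\setminus S}$. For countable $S$ and
$p\in\PP_S$, let
\[ [p]_S=\{x\in T_{S\times\omega}:p\subseteq x\}. \]
This is a compact metrizable space. The sets $[p']_S$, where
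$p'\in\PP_S$ is a finite extension of $p$, form a clopen base for it.

Conditions always belong to $V$. The spaces $[p]_S$, and ground model
continuous functions on them, are reinterpreted in extensions. For a
generic filter $G$, put $g=\bigcup G\in T_{\lambda\times\omega}$.

Let $u$ be a finite set of free points of $p$. Write $q\le_up$ if
$q\le p$ and $u\cap\dom q=\emptyset$. The finitely many conditions
$p\cup\sigma$, for $\sigma\in T_u$, are predense below $p$. If $D$ is
dense open below $p$, then
\begin{equation}\label{eq:step}
\exists q\le_up\ \ \forall\sigma\in T_u\quad q\cup\sigma\in D.
\end{equation}
To see this, treat each $\sigma$ in turn: adjoin it to the current
condition, extend into $D$, and delete the values on $u$.

A \emph{fusion} is a sequence $(p_n,u_n)$ in which $u_n$ is a finite set
of free points of $p_n$, $u_n\subseteq u_{n+1}$ and
$p_{n+1}\le_{u_n}p_n$. After choosing $p_{n+1}$, we form $u_{n+1}$ by
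adding a new free point in a column prescribed by bookkeeping. We
arrange that $\bigcup_nu_n$ has infinite intersection with each column
indexed by $\bigcup_n\supp p_n$. Then $\bigcup_np_n$ is a condition for
which all points of $\bigcup_nu_n$ are free. For a fusion inside
$\PP_S$, with $S$ countable and nonempty, we take
$u_n\subseteq S\times\omega$ and visit each column indexed by $S$
infinitely often.

The next lemma is essentially known (cf.\ \cite[Theorem 3.3]{BS2}). We
include its proof.

\begin{lemma}\label{basic}
\begin{enumerate}
\item $\PP$ preserves cardinals and is $\omega^\omega$-bounding.
\item If $p\Vdash\dot x\in2^\omega$, then there are a countable $S$, a
condition $q\le p$ in $\PP_S$ and a continuous $F:[q]_S\to2^\omega$ with
$q\Vdash\dot x=F(\dot g|S)$. The same holds with $[0,1]$ in place of
$2^\omega$. The set $S$ may be replaced by any countable superset.
\item $\PP$ forces that $\fc=\lambda$ and that every set of reals of
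size $<\lambda$ has strong measure zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ force that $\dot x$ is an $\omega$-sequence of ordinals. By
\eqref{eq:step} and fusion, there are $q\le p$ and finite sets $u_n$ of
free points of $q$ such that $q\cup\sigma$ decides $\dot x(n)$ for each
$\sigma\in T_{u_n}$. So $q$ allows only finitely many values for each
$\dot x(n)$. Hence $\PP$ preserves $\omega_1$ and is
$\omega^\omega$-bounding. By CH and the $\Delta$-system lemma, among any
$\aleph_2$ conditions there are two with the same restriction to the
intersection of their supports. Their union is a condition, so $\PP$ is
$\aleph_2$-cc. This proves (1).

For (2), take $q$ and $u_n$ as above, and any countable $S$ with
$\dom q\cup\bigcup_nu_n\subseteq S\times\omega$. Let $F(x)(n)$ be the
value of $\dot x(n)$ decided by $q\cup(x\rest u_n)$. For $[0,1]$,
compose with the binary expansion map $2^\omega\to[0,1]$.

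There are $\lambda$ triples $(S,q,F)$ as in (2), so $\fc\le\lambda$ in
$V[G]$. By density the columns of $g$ are pairwise distinct, so
$\fc=\lambda$.

By (2), each $x\in2^\omega\cap V[G]$ lies in $V[G\cap\PP_{S_x}]$ for
some countable $S_x\in V$. We claim that for every $\alpha\notin S_x$
there is $n$ with $g(\alpha,n)=x\rest b_\alpha(n)$. Indeed, let $\dot x$
be a $\PP_S$-name, $\alpha\notin S$ and $p\in\PP$. Choose $n$ with
$(\alpha,n)$ free for $p$. Extend $p|S$ in $\PP_S$ to decide
$\dot x\rest b_\alpha(n)$, and put that string at $(\alpha,n)$. The
claim follows by density.

Now let $X\subseteq2^\omega$ have size $<\lambda$ in $V[G]$. For each
$b:\omega\to\omega\setminus\{0\}$ in $V$ there is
$\alpha\notin\bigcup_{x\in X}S_x$ with $b_\alpha=b$. The cylinders
determined by the strings $g(\alpha,n)$, of lengths $b(n)$, cover $X$.
By (1), $X$ has strong measure zero. The binary expansion map and
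countable unions transfer this to subsets of $\R$.
\end{proof}

\subsection{Open maps and comeager sets}

\begin{lemma}\label{open}
Let $A,B\subseteq\lambda$ be disjoint and countable, with
$B\ne\emptyset$, and let $S=A\cup B$. Let $p\in\PP_S$, and let
$F:[p]_S\to[0,1]$ be continuous. There is $q\le p$ in $\PP_S$ such that,
in every forcing extension and for every $a\in[q|A]_A$, the map
\[ F_a:[q|B]_B\to[0,1],\qquad F_a(y)=F(a\cup y), \]
is open onto its image.
\end{lemma}

\begin{proof}
We build a fusion $(p_n,u_n)$ in $\PP_S$ with $p_0=p$ such that, for all
$n$ and all $\sigma,\tau\in T_{u_n}$, one of the following holds:
\begin{enumerate}
\item[(a)] $F(\sigma\cup x)=F(\tau\cup x)$ for all
$x\in T_{(S\times\omega)\setminus u_n}$ extending $p_{n+1}$;
\item[(b)] $F$ maps $[p_{n+1}\cup\sigma]_S$ and $[p_{n+1}\cup\tau]_S$
into disjoint closed rational intervals.
\end{enumerate}
At step $n$, treat the finitely many pairs $(\sigma,\tau)$ in turn. If
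(a) holds for the current condition, do nothing. Otherwise take an $x$
witnessing its failure. By continuity, adjoining finitely many values of
$x$ to the current condition secures (b). Both alternatives persist
under extensions that leave $u_n$ free, so the step can be completed.

Extend $\bigcup_np_n$ to $q$ by assigning arbitrary values at all
remaining points of $(S\times\omega)\setminus\bigcup_nu_n$. By the
bookkeeping, $q$ is a condition. Alternatives (a) and (b) persist in
forcing extensions, since $F$ is continuous and the ground model points
are dense.

Fix $a\in[q|A]_A$ in such an extension, and let $Q$ be the image of
$F_a$. Put $v_n=u_n\cap(B\times\omega)$. For $\rho\in T_{v_n}$, let
$Q_\rho$ be the image of $[(q|B)\cup\rho]_B$ under $F_a$. Given
$\rho,\rho'\in T_{v_n}$, consider
\[ \sigma=(a\rest(u_n\setminus v_n))\cup\rho,\qquad
   \tau=(a\rest(u_n\setminus v_n))\cup\rho'. \]
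In case (a) we have $Q_\rho=Q_{\rho'}$, and in case (b) we have
$Q_\rho\cap Q_{\rho'}=\emptyset$. So for fixed $n$ the sets $Q_\rho$ are
finitely many compact sets covering $Q$, any two of which are equal or
disjoint. Each of them is therefore open in $Q$.

The free points of $q$ in $B\times\omega$ are exactly the points of
$\bigcup_nv_n$. Hence the sets $[(q|B)\cup\rho]_B$, for $n\in\omega$ and
$\rho\in T_{v_n}$, form a base of $[q|B]_B$. So $F_a$ is open onto $Q$.
\end{proof}

\begin{lemma}\label{cat}
Let $B\subseteq\lambda$ be countable and nonempty, and let $t\in\PP_B$.
In $V[G]$, every comeager subset of $[t]_B$ contains $[r]_B$ for some
$r\le t$ in $\PP_B$.
\end{lemma}

\begin{proof}
Let $p$ force that $\dot U_n$, for $n\in\omega$, are dense open subsets
of $[t]_B$. In $V$ we build two fusions: $(p_n,u_n)$ in $\PP$ with
$p_0=p$, and $(r_n,v_n)$ in $\PP_B$ with $r_0=t$. Each $r_n$ will be a
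finite extension of $t$, and we shall have
\begin{equation}\label{eq:cat}
p_{n+1}\Vdash[r_{n+1}]_B\subseteq\dot U_n.
\end{equation}
The $r_n$ serve only as codes for compact sets, and need not be
compatible with the $p_n$.

At step $n$, start with $(p',r')=(p_n,r_n)$ and treat each pair
$(\sigma,\rho)\in T_{u_n}\times T_{v_n}$ in turn. The set
$[r'\cup\rho]_B$ is nonempty and open in $[t]_B$. So there are
$p''\le p'\cup\sigma$ and a finite extension $r''\in\PP_B$ of
$r'\cup\rho$ with $p''\Vdash[r'']_B\subseteq\dot U_n$. Replace $(p',r')$
by $(p''\setminus\sigma,\,r''\setminus\rho)$.

Let $(p_{n+1},r_{n+1})$ be the final pair. For all $\sigma$ and $\rho$,
the condition $p_{n+1}\cup\sigma$ forces
$[r_{n+1}\cup\rho]_B\subseteq\dot U_n$. This gives \eqref{eq:cat}. With
$r=\bigcup_nr_n$, the condition $\bigcup_np_n$ forces
$[r]_B\subseteq\bigcap_n\dot U_n$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
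Lemma~\ref{basic} gives cardinal preservation, $\fc=\lambda$ and (2).
For (1) it suffices to consider subsets of $[0,1]$. Let $\dot X$ be a
name that is forced by every condition to be a subset of $[0,1]$ with
the restricted Baire property.

Let $\chi$ be a sufficiently large regular cardinal. By CH there is
$M\prec H(\chi)$ of size $\aleph_1$, closed under countable sequences,
and containing $\PP$, $(b_\alpha)_{\alpha<\lambda}$ and $\dot X$. Note
that $M$ contains all countable ordinals and all reals of $V$. Put
$L=M\cap\lambda$.

In $V[G]$, let $\mathcal K$ be the family of all sets
\[ \Phi\bigl[\{g|A\}\times[r]_B\bigr], \]
where $A,B\subseteq\lambda$ are countable, $s\in G\cap\PP_A$, $r\le t$
are in $\PP_B$, the map $\Phi:[s]_A\times[t]_B\to[0,1]$ is continuous,
and $A,B,s,t,r,\Phi\in M$. This is a family of at most $\aleph_1$
compact sets. We show that $X$ is the union of those members of
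$\mathcal K$ that it contains.

Let $p\Vdash\dot x\in\dot X$. It suffices to find an extension of $p$
forcing that $\dot x$ lies in such a member.

\smallskip
\emph{Step 1: copying the name into $M$.}
By Lemma~\ref{basic}(2), we may assume that $p\in\PP_S$ and
$p\Vdash\dot x=F(\dot g|S)$, where $S$ is countable, $S\not\subseteq L$,
and $F:[p]_S\to[0,1]$ is continuous. Put $A=S\cap L$ and
$B_0=S\setminus L$. Strengthening $p$ inside $\PP_S$, we may also assume
that $p$ satisfies the conclusion of Lemma~\ref{open} for $A$, $B_0$
and $F$.

By elementarity, every function $b:\omega\to\omega\setminus\{0\}$ equals
$b_\alpha$ for uncountably many $\alpha\in L$. So there are
$B\subseteq L\setminus A$ and a bijection $\pi_0:B\to B_0$ with
$b_{\pi_0(\beta)}=b_\beta$ for all $\beta\in B$.

A \emph{copy} is an injection $\pi:B\to\lambda\setminus A$ in $V$ with
$b_{\pi(\beta)}=b_\beta$ for all $\beta\in B$. For a partial function
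$r$ on $B\times\omega$, define $\pi r$ by
$(\pi r)(\pi(\beta),n)=r(\beta,n)$. Let $\dot y_\pi$ name the point
$(\beta,n)\mapsto g(\pi(\beta),n)$ of $T_{B\times\omega}$. For
$r\in\PP_B$, the function $\pi r$ is a condition, and it forces
$\dot y_\pi\in[r]_B$.

Put $s=p|A$, and let $t\in\PP_B$ satisfy $\pi_0t=p|B_0$. Define
\[ \Phi:[s]_A\times[t]_B\to[0,1],\qquad \Phi(a,y)=F(a\cup\pi_0y). \]
Then $p=s\cup\pi_0t$, and $p$ forces
$\dot x=\Phi(\dot g|A,\dot y_{\pi_0})$. By countable closure,
$A,B,s,t\in M$. Also $\Phi\in M$: its restriction to a countable dense
set is a countable subset of $M$, and this restriction determines $\Phi$.

\smallskip
\emph{Step 2: there are many good copies.}
Call a copy $\pi$ \emph{good} if
\[ s\cup\pi t\Vdash\Phi(\dot g|A,\dot y_\pi)\in\dot X. \]
The set of good copies belongs to $M$. We claim that for every countable
$C\subseteq\lambda$ there is a good copy whose range is disjoint from
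$C$. Otherwise, by elementarity, there is a counterexample $C\in M$.
Then $C\subseteq L$. But $\pi_0$ is good and its range is disjoint from
$L$, a contradiction.

Below $s$, let $\dot H$ name the set
\[ H=\{y\in[t]_B:\Phi(g|A,y)\in X\}. \]
Then
\begin{equation}\label{eq:meets}
s\Vdash\dot H\cap[r]_B\ne\emptyset\qquad
\text{for every }r\le t\text{ in }\PP_B.
\end{equation}
Indeed, given $q\le s$, take a good copy $\pi$ whose range is disjoint
from $\supp q$. Then $q\cup\pi r$ is a condition extending
$s\cup\pi t$, and it forces $\dot y_\pi\in\dot H\cap[r]_B$.

\smallskip
\emph{Step 3: $s$ forces that $\dot H$ is comeager.}
Work in $V[G]$, where $s\in G$. By Step 1, the map
$y\mapsto\Phi(g|A,y)$ is continuous and open from $[t]_B$ onto a compact
set $Q$.

The set $Q$ is the union of its perfect kernel and a countable set, and
sets meager in the kernel are meager in $Q$. So $X\cap Q$ has the Baire
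property in $Q$. Preimages of meager sets under continuous open maps are
meager. Hence $H$ has the Baire property in $[t]_B$.

Suppose $H$ is not comeager. Then its complement is comeager in $[t']_B$
for some finite extension $t'\in\PP_B$ of $t$. Lemma~\ref{cat} gives
$r\le t'$ in $\PP_B$ with $[r]_B\cap H=\emptyset$. This contradicts
\eqref{eq:meets}.

\smallskip
\emph{Step 4: reflection.}
By Step 3 and Lemma~\ref{cat}, there are $q\le s$ in $\PP$ and $r\le t$
in $\PP_B$ such that
\[ q\Vdash\Phi\bigl[\{\dot g|A\}\times[r]_B\bigr]\subseteq\dot X. \]
All parameters of this existential statement lie in $M$, so we may take
$q,r\in M$. Then $\supp q\subseteq L$ is disjoint from $B_0$. Hence
$q\cup\pi_0r$ is a condition. It extends $s\cup\pi_0t=p$ and forces
\[ \dot x=\Phi(\dot g|A,\dot y_{\pi_0})\in
   \Phi\bigl[\{\dot g|A\}\times[r]_B\bigr]\subseteq\dot X. \]
It also forces that the middle set belongs to $\mathcal K$. This proves
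(1).

\smallskip
Finally, a perfectly meager set has the restricted Baire property and
contains no perfect set, so its compact subsets are countable. By (1),
it has size at most $\aleph_1$. By (2), $\non(\N)=\fc$, so every set of
size $<\fc$ is universally null.
\qed

\end{document}
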